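\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem*{keywords}{Keywords}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\bA}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\cs}{\widetilde{\mathrm{ch}}}
\newcommand{\hch}{\widehat{\mathrm{ch}}}
\newcommand{\Krel}{K^0_{\mathrm{rel}}}
\newcommand{\Ktop}{K^0_{\mathrm{top}}}
\newcommand{\Khat}{\widehat K_{\mathrm{ch}}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Functoriality of the direct image for relative and multiplicative
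$K$-theories from a mapping cone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Berthomieu proved that his direct images in relative $K$-theory and in
``nonfree'' multiplicative $K$-theory are compatible with the composition of
submersions. We give a short proof of both results. The spectral analysis of
the adiabatic limit is replaced by one elementary inequality, and the Hodge
theory of the Leray spectral sequence by a mapping cone.
\begin{keywords} relative $K$-theory, multiplicative $K$-theory, flat bundles,
families index, double submersions.
\end{keywords}
\noindent\textbf{AMS-classification:} Primary: 19K56, 19L50, secondary: 57R20,
58J20, 58J28.
\end{abstract}

\section{Introduction:}
In \cite{B1} and \cite{B2}, Berthomieu attached to a submersion $\pi$ of compact
manifolds a direct image $\pi_*$ on the relative $K$-theory $\Krel$ of flat
bundles, and a direct image $\pi_!$ (there $\pi_!^{\rm Eu}$) on free
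multiplicative $K$-theory $\Khat$. Let $\pi_1\colon M\to B$ and
$\pi_2\colon B\to S$ be such submersions, and put $\pi_3=\pi_2\circ\pi_1$. The
main result of \cite{B3} (see also \cite{B4}) is that
\[\pi_{2*}\circ\pi_{1*}=\pi_{3*}\ \text{ on }\Krel(M),\qquad
\pi_{2!}\circ\pi_{1!}=\pi_{3!}\ \text{ on }MK^0(M)\subset\Khat(M).\]
We give a new proof of these two equalities, in the same generality.

The proof in \cite{B3} follows the small eigenvalues of fibral Dirac operators
through an adiabatic limit. It adapts the resolvent estimates of \cite{BB}, and
uses \cite{Ma} to match the rates of decay of these eigenvalues with the pages
of the Leray spectral sequence. The related results on Lott's secondary index
\cite{Bu1}, on smooth $K$-theory \cite{BS} and on $\eta$-forms \cite{Liu},
\cite{LZ} rest on adiabatic limits of torsion forms or $\eta$-forms.

Here the one step direct image and the opposite of the two step one are put in a
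single family of operators. They are cancelled along the fibres of $\pi_1$
\emph{before} any rescaling. The rescaled family is then invertible, so that
there are no small eigenvalues and no limit to compute. For a flat bundle, this
family deforms through invertible ones to the Dirac operator of an acyclic
mapping cone, and long exact sequences do the rest.

The tools are known. Lemma \ref{inv} is the usual estimate for an invertible
fibral operator, as in \cite{BC}. Making that operator invertible by a smoothing
perturbation is Bunke's ``taming'' \cite{Bu2}, which is applied to direct images
in \cite{BS}. Lemma \ref{hpl} is a case of the homological perturbation lemma
\cite{Gu}. For flat superconnections of finite rank, an acyclic cone like ours
is used by Goette \cite{Go}, and a reduction to fibral harmonic elements by
Mickler \cite{Mi}. The last step of section \ref{mult} is a direct form of
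Berthomieu's uniqueness argument for transgression forms. What we add is the
use of the cone, with lemma \ref{ext}, to prove proposition \ref{main}.
No result of \cite{B3} is used. From \cite{B1} and \cite{B2} we take the
construction of the direct images for one submersion, with the properties
recalled below.

Section \ref{topol} constructs a link between the one step and two step direct
images of a vector bundle. Section \ref{flat} shows that, for a flat bundle,
this link vanishes in relative $K$-theory. The two equalities are deduced in
sections \ref{relat} and \ref{mult}.

\section{Topological $K$-theory:}\label{topol}
All manifolds are compact and all fibres are closed; a base may be a cylinder.
Vector bundles are complex, and ``graded'' means $\mathbb Z/2$-graded unless
otherwise stated. We write $V^{\op}$ for $V$ with the opposite grading, and
$V-W$ for $V\oplus W^{\op}$. Operators are extended to differential forms with
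the sign rule.

\subsection{Links and index bundles:}\label{links}
We recall the index construction of \cite{AS}, in the language of
\cite[\S\S2.1.2 and 3.1]{B1}. A \emph{link} $V\to W$ between graded bundles on
$Y$ is an isomorphism $V^+\oplus W^-\oplus U\to V^-\oplus W^+\oplus U$, up to
isotopy and addition of identity maps. Links can be composed, inverted, added
and pulled back.

Let $P$ be a family over $Y$ of odd selfadjoint first order elliptic operators,
possibly perturbed by operators of order zero (see \S\ref{oper}), acting on a
graded bundle $\cH$. A \emph{stabilisation} of $P$ is a vector bundle $\lambda$
on $Y$ with a smooth map $\varphi\colon\lambda\to\cH^-$ such that
$P^++\varphi\colon\cH^+\oplus\lambda\to\cH^-$ is onto. There is always one with
$\lambda$ trivial. The kernel $K$ of $P^++\varphi$ is a vector bundle, and one
puts $\Ind P=K-\lambda$. Two stabilisations are compared through their sum, so
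that $\Ind P$ is defined up to a canonical link. The following properties are
standard, and compatible with pullbacks and direct sums.
\begin{itemize}
\item[(I1)] If $\Ker P$ has locally constant rank, it is linked to $\Ind P$ by
the exact sequence $0\to\Ker P^+\to K\to\lambda\to\Ker P^-\to0$.
\item[(I2)] A path $(P_t)$ of families gives a link $\Ind P_0\to\Ind P_1$, by
parallel transport along $[0,1]$. This link is compatible with concatenation,
and invariant under homotopies with fixed ends.
\item[(I3)] If the kernels of the $P_t$ form a vector bundle on $Y\times[0,1]$,
the link of the path is the parallel transport in this bundle. If $\cH$ has
finite rank and $P$ is invertible, the link $\cH\to0$ of the path $(tP)$ is
given by $P^+$.
\end{itemize}
Reversing the grading of $\cH$ reverses that of $\Ind P$, compatibly with these
links. Indeed, if $\epsilon$ is the grading operator, the path
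$\left(\begin{smallmatrix}P&t\epsilon\\t\epsilon&P\end{smallmatrix}\right)$ on
$\cH\oplus\cH^{\op}$ is invertible for $t>0$, and by (I3) it induces the evident
link on kernels of locally constant rank.

Stabilisations $(\lambda_0,\varphi_0)$ and $(\lambda_1,\varphi_1)$ of the ends of
a path can be joined as follows. If $(\C^m,\psi_t)$ is any stabilisation over
$Y\times[0,1]$, then so is
\begin{equation}\label{join}
\lambda=\lambda_0\oplus\lambda_1\oplus\C^m,\qquad
\varphi=(1-t)\varphi_0+t\varphi_1+t(1-t)\psi_t .
\end{equation}

\subsection{Fibral Dirac operators:}\label{oper}
Choose vertical metrics and horizontal distributions for $\pi_1$ and $\pi_2$.
Give $\pi_3$ the orthogonal sum metric and the composed distribution. The direct
images on $\Krel$ and $MK^0$ do not depend on such choices \cite{B1}, \cite{B2}.
For a hermitian bundle $\zeta$ with a connection (not necessarily unitary), let
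$D_j^\zeta$ be the operator $d+d^*$ on $\zeta$-valued forms along the fibres of
$\pi_j$.

Let $\xi$ be such a bundle on $M$, and let $\cE$ be the bundle on $B$ of
$\xi$-valued forms along the fibres of $\pi_1$. On
$\Omega(M,\xi)=\Omega(B,\cE)$ the exterior differential is
\begin{equation}\label{split}d=v+\overline\nabla+\iota ,\end{equation}
where $v$ is the fibral differential, $\overline\nabla$ is a connection on
$\cE$, and $\iota$ is a bundle endomorphism over $M$ which raises the degree on
$B$ by two. Put $D^V=D_1^\xi=v+v^*$.

By \emph{data} we mean $\xi$, a stabilisation $(\lambda,\varphi)$ of $D^V$, a
metric on $\lambda$, and connections on $\lambda$ and on
$K=\Ker(D^{V+}+\varphi)$. Give $K$ the induced metric, and put
$\eta=\lambda-K$. If $p_K$ is the orthogonal projection onto $K$, then
\[Q^+=(D^{V+}+\varphi,\ p_K)\colon\ \cE^+\oplus\lambda\longrightarrow
\cE^-\oplus K\]
is bijective. Thus $Q=Q^++(Q^+)^*$ is an \emph{invertible} odd operator on
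$\cE\oplus\eta$. It differs from $D^V$ (extended by zero on $\eta$) by a fibral
operator with smooth kernel.

Over $S$, we shall work with
\begin{gather*}
\cH=\Omega(B/S,\cE\oplus\eta)=\Omega(M/S,\xi)\oplus\Omega(B/S,\eta),\\
D=D_3^\xi\oplus D_2^\eta=D^H+D^V+\iota+\iota^* .
\end{gather*}
Here $D^H=d^H+d^{H*}$, and $d^H$ is the exterior differential along the fibres
of $\pi_2$ defined by $\overline\nabla\oplus\nabla_{\!\eta}$.

An operator \emph{of order zero} will be a sum of smooth bundle endomorphisms,
of operators with smooth kernels along the fibres over $B$, and of operators
with smooth kernels along the fibres over $S$. Such an operator is bounded on
all Sobolev spaces of the fibres over $S$, and it depends smoothly on the point
of $S$ in local trivialisations of the double fibration. Let $\cC$ be the set of
families
\[D^H+TD^V+R,\qquad T\geq1,\quad R\text{ odd, symmetric and of order zero}.\]
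As $D^H+TD^V$ is elliptic, these families are selfadjoint and Fredholm, and
satisfy elliptic regularity. The set $\cC$ is convex, so that
\emph{the link of a path in $\cC$ depends only on its ends}.

\subsection{The link between one step and two step direct images:}\label{thelink}
\begin{lemma}\label{inv}
There is a constant $C\geq1$ such that $D^H+TQ+R\in\cC$ is invertible whenever
$T\geq2C^2$ and $\Vert R\Vert<T/(2C)$, the norms being $L^2$ norms.
\end{lemma}
\begin{proof}
In a local orthonormal frame $(e_\alpha)$ of $TB/S$ one has
$D^H=\sum c_\alpha\nabla_{\!\alpha}+Z$. Here $c_\alpha$ is the Clifford action
of $e_\alpha$, $\nabla_{\!\alpha}$ is the covariant derivative along $e_\alpha$
on $\wedge T^*B/S\otimes(\cE\oplus\eta)$, and $Z$ is a bundle endomorphism. The
$c_\alpha$ anticommute with $Q$, so that
\[\Gamma:=D^HQ+QD^H=\sum c_\alpha(\nabla_{\!\alpha}Q-Q\nabla_{\!\alpha})+ZQ+QZ .\]
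The flow of the horizontal lift of $e_\alpha$ permutes the fibres of $\pi_1$.
Hence $\Gamma$ is a family over $B$ of operators of order at most one along these
fibres. Since $Q$ is elliptic and invertible on each of them and $B$ is compact,
there is $C\geq 1$ with $\Vert u\Vert\leq C\Vert Qu\Vert$ and
$\Vert\Gamma u\Vert\leq C\Vert Qu\Vert$. For $T\geq2C^2$,
\begin{align*}
\Vert(D^H+TQ)u\Vert^2&=\Vert D^Hu\Vert^2+T^2\Vert Qu\Vert^2
+T\langle\Gamma u,u\rangle\\
&\geq(T^2-C^2T)\Vert Qu\Vert^2\geq\frac{T^2}{2C^2}\Vert u\Vert^2 .
\end{align*}
The selfadjoint Fredholm operator $D^H+TQ+R$ is thus injective, hence invertible.
\end{proof}
Any path in $\cC$ from $D$ to $D^H+TQ$, with $T\geq2C^2$, now gives a link
\begin{equation}\label{ell}
\ell\colon\ \Ind D_3^\xi\oplus\Ind D_2^\eta\longrightarrow0 .
\end{equation}
By the lemma, $\ell$ does not depend on $T$. It is therefore compatible with
direct sums of data and with changes of the base $S$. As $\eta^{\op}=\Ind D_1^\xi$,
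it links the one step and two step topological direct images of $\xi$.

\section{Flat $K$-theory:}\label{flat}
\subsection{Null links:}\label{null}
The group $\Krel(Y)$ is generated by triples $(E,F,f)$, where $E$ and $F$ are
flat bundles and $f\colon E\to F$ is a smooth isomorphism. Triples add by direct
sum. A triple vanishes if $f$ is isotopic to a parallel isomorphism, or if
$f\colon E\to E'\oplus E''$ is a smooth splitting of an exact sequence of flat
bundles $0\to E'\to E\to E''\to0$.

A link $\mu\colon V\to W$ between graded flat bundles can be written with $U$
trivial, and so has a class $\langle\mu\rangle\in\Krel(Y)$. This class is
additive under composition and direct sums \cite[Remark 2]{B1}. We call $\mu$
\emph{null} if $\langle\mu\rangle=0$. A path of families whose kernels at both
ends are flat bundles is called null if its link is null.

\subsection{Extensions of complexes:}
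By a \emph{complex over $S$} we mean a $\mathbb Z$-graded orthogonal sum of
bundles of the form $\Omega(M/S,\cdot)$ or $\Omega(B/S,\cdot)$, with a
superconnection $\bA=a+a_1+a_2+\cdots$ on $S$ of total degree one such that
$\bA^2=0$. Here $a_k$ has degree $k$ on $S$, and $a$ is required to be the fibral
exterior differential plus an operator of order zero. One has
\[a^2=0,\qquad aa_1+a_1a=0,\qquad a_1^2=-(aa_2+a_2a).\]
Hodge theory identifies the cohomology $H$ of $a$ with $\Ker(a+a^*)$. If $H$ has
locally constant rank, these identities show that $a_1$ induces a flat
connection on it. For the de Rham complex of a flat bundle, this is the usual
(Gauss--Manin) flat connection on the fibral cohomology \cite{BL}.

\begin{lemma}\label{ext}
Let $\cH'$, $\cH''$ and $\cH'\oplus\cH''$ be complexes over $S$, with
superconnections $\bA'$, $\bA''$ and
$\bA=\left(\begin{smallmatrix}\bA'&*\\0&\bA''\end{smallmatrix}\right)$. If the
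cohomologies $H'$ and $H''$ of the first two have locally constant rank, so does
the cohomology $H$ of the third, and the segment from
$(a'+a'^*)\oplus(a''+a''^*)$ to $a+a^*$ is null.
\end{lemma}
\begin{proof}
Write the upper right entry of $\bA$ as $c+c_1+\cdots$. From $\bA^2=0$ we get
\[a'c+ca''=0,\qquad a_1'c+ca_1''=-(a'c_1+c_1a'').\]
Thus $c$ induces a map $\partial\colon H''\to H'$ which is parallel, hence of
locally constant rank. View $\partial$ as a map between harmonic elements, and
extend it by zero on $H''^\perp$. It is then a smoothing operator, with
$a'\partial=\partial a''=0$. By (I2) we may replace the segment by two legs,
along which the upper right entry of the differential moves linearly from $0$ to
$\partial$, and then from $\partial$ to $c$. The kernel at the junction is the
flat bundle $\Coker\partial\oplus\Ker\partial$.

On the first leg, the family is constant and invertible on
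$(H'\oplus H'')^\perp$. The orthogonal splitting
\[H'\oplus H''\cong(\Coker\partial\oplus\Ker\partial)\oplus
(\Img\partial\oplus H''/\Ker\partial)\]
is null. The family is zero on the first summand and $t(\partial+\partial^*)$ on
the second. By (I3), the second summand is cancelled by $(\partial+\partial^*)^+$.
This map is isotopic to a parallel isomorphism, because
$\partial^*=(\partial^*\partial)\partial^{-1}$ on $\Img\partial$ and
$\partial^*\partial$ is positive. So the first leg is null.

On the second leg, $(1-t)\partial+tc$ anticommutes with the differentials and
induces $\partial$ for every $t$. The long exact sequence for the resulting
cohomology $H_t$ gives
\[0\longrightarrow\Coker\partial\longrightarrow H_t\longrightarrow\Ker\partial
\longrightarrow0 .\]
Hence the $H_t$ form a vector bundle on $S\times[0,1]$. Split this sequence over
$S\times[0,1]$, extending the given splitting at $t=0$. By (I3), the link of the
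second leg is the splitting obtained at $t=1$. There the maps are parallel,
since the inclusion of $\cH'$ and the projection onto $\cH''$ commute with the
superconnections. So the second leg is null too.
\end{proof}

\subsection{A finite rank model:}
Suppose now that $\xi$ is flat. Let $G=\bigoplus G^q$ be its cohomology along the
fibres of $\pi_1$, with the flat connection $\nabla_{\!G}$ and the $L^2$ metric.
Let $i\colon G\to\cE$ be the inclusion of harmonic forms, and $p=i^*$.

\begin{lemma}\label{hpl}
There are a superconnection $A=\nabla_{\!G}+\sum_{k\geq2}A_k$ on $G$ and an
$\Omega(B)$-linear map
$J=i+\sum_{k\geq1}J_k\colon\Omega(B,G)\to\Omega(B,\cE)$, with
\[A_k\in\Omega^k\big(B,\Hom(G^\bullet,G^{\bullet+1-k})\big),\qquad
J_k\in\Omega^k\big(B,\Hom(G^\bullet,\cE^{\bullet-k})\big),\]
such that $dJ=JA$ and $A^2=0$.
\end{lemma}
\begin{proof}
Let $h$ be zero on harmonic forms and $v^*(D^V)^{-2}$ on their orthogonal
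complement. Then $vh+hv=1-ip$, and $h^2$, $hi$, $ph$ and $pv$ vanish. By
\eqref{split}, $b=d-v$ raises the degree on $B$, so that $hb$ is nilpotent. Put
\[J=\sum_{k\geq0}(-hb)^ki,\qquad A=pbJ .\]
Then $J=i-hbJ$, so that $hJ=0$ and $pJ=1$. The Leibniz rule for $b$ shows that
$hb$ is $\Omega(B)$-linear on $\Ker h$. Hence $J$ is $\Omega(B)$-linear and $A$
is a superconnection. The degrees are as stated, and the first term of $A$ is
$p\overline\nabla i=\nabla_{\!G}$.

Let $X=dJ-JA$. Then $pX=0$, and $hX=hvJ+hbJ=(J-i)+(i-J)=0$. As $d^2=0$, we have
$dX=-(X+JA)A$, so that $hdX=0$. Therefore $X=hvX=-hbX$, and $X=0$ by nilpotency.
Finally $A^2=pJA^2=pd^2J=0$.
\end{proof}

\subsection{The link of a flat bundle:}
We speak of \emph{flat data} when $\xi$ is flat, $\lambda$ is the orthogonal sum
of $G^-$ and of some flat bundle $L$, the map $\varphi$ is $i$ on $G^-$ and zero
on $L$, and both $\lambda=G^-\oplus L$ and $K=G^+\oplus L$ carry their flat
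connections. In this case $\Ker D$ is the fibral cohomology of $\xi$ and $\eta$
over $S$, and \eqref{ell} is a link between graded flat bundles.

\begin{proposition}\label{main}
For flat data, the link $\ell$ is null.
\end{proposition}
\begin{proof}
Give $\eta$ the $\mathbb Z$-grading in which $G^q$ has degree $q-1$, the copy
$L_\lambda$ of $L$ in $\lambda$ has degree $0$, and the copy $L_K$ in $K$ has
degree $-1$. Let $s\colon G\to\eta$ be the inclusion, which is odd. Let $\bA$ be
the differential on $\Omega(B,\cE\oplus\eta)$ which is the direct sum of the cone
of $J$,
\[\bA(u+sw)=du+Jw-sAw\qquad\big(u\in\Omega(B,\cE),\ w\in\Omega(B,G)\big),\]
and of the cone of the identity map $\Omega(B,L_K)\to\Omega(B,L_\lambda)$. By
lemma \ref{hpl}, $\bA$ is a superconnection on $B$ of total degree one, and
$\bA^2=0$. Since $\Omega(B,\cE\oplus\eta)=\Omega(S,\cH)$, it makes $\cH$ a
complex over $S$. Its term $a$ is its restriction to the fibres of $\pi_2$.

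Order the summands of $\cE\oplus\eta$ as
$\cE,L_\lambda,L_K,G^0,G^1,\ldots$ Then $\bA$ is upper triangular, and its
diagonal entries are the exterior differentials of the flat bundles
$\xi,L,L,G^0,G^1,\ldots$ Apply lemma \ref{ext} repeatedly, adding one summand at
a time. This gives a null path in $\cC$ from $D$ to $a+a^*$. It suffices to
continue it to $D^H+TQ$, with $T$ large, through invertible families.

Write $a=\sum_{k\geq0}a^{(k)}$, where $a^{(k)}$ raises the degree in
$\wedge T^*B/S$ by $k$. The operator $a^{(0)}$ is the sum of $v$, of $is^{-1}$
and of the identity $L_K\to L_\lambda$, so that $a^{(0)}+a^{(0)*}=Q$. The
operators $a^{(1)}-d^H$ and $a^{(k)}$, $k\geq2$, are of order zero. If $N$ is the
$\mathbb Z$-degree in $\cE\oplus\eta$, put
\[a_T=T^NaT^{-N}=\sum_{k\geq0}T^{1-k}a^{(k)}\qquad(T\geq1).\]
Then $a_T+a_T^*=D^H+TQ+R_T$, where $R_T$ is of order zero and $\Vert R_T\Vert$ is
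bounded independently of $T$. By lemma \ref{inv}, for $T_0$ large the segment
from $a_{T_0}+a_{T_0}^*$ to $D^H+T_0Q$ consists of invertible families. In
particular $a_{T_0}$ is acyclic. All the $a_T$ are conjugate, so they are all
acyclic, and $a_T+a_T^*$ is invertible for $1\leq T\leq T_0$. This completes the
path.
\end{proof}
Applying $(E,F,f)\mapsto[F]-[E]$ to the equality $\langle\ell\rangle=0$, one
recovers the functoriality of the direct image in the $K$-theory of flat bundles.

\section{Relative $K$-theory:}\label{relat}
Let $x=(E,F,f)$ be a generator of $\Krel(M)$, and let $\xi_t$ be $E$ with the
connection $(1-t)\nabla_{\!E}+tf^*\nabla_{\!F}$. For $j=1,3$, the kernels at the
ends of the path $(D_j^{\xi_t})$ are the fibral cohomologies of $E$ and $F$. By
definition \cite{B1}, $\pi_{j*}x$ is the class of the link of this path. The map
$\pi_{2*}$ is defined in the same way.

\begin{theorem*}
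The maps $\pi_{2*}\circ\pi_{1*}$ and $\pi_{3*}$ from $\Krel(M)$ to $\Krel(S)$ are
equal.
\end{theorem*}
\begin{proof}
Let $G_0$ and $G_1$ be the cohomologies of $E$ and $F$ along the fibres of
$\pi_1$. The harmonic inclusions of $G_0^-$ and $G_1^-$ stabilise the ends of
the path $(D_1^{\xi_t})$. Join them by \eqref{join}. The bundle
$\lambda=G_0^-\oplus G_1^-\oplus\C^m$ is flat and independent of $t$. The kernel
$K$ is a bundle on $B\times[0,1]$ with flat ends
\[K_0=G_0^+\oplus G_1^-\oplus\C^m,\qquad K_1=G_1^+\oplus G_0^-\oplus\C^m .\]
Identify each $K_t$ with $K_0$ by a unitary parallel transport, and let
$g\colon K_0\to K_1$ be the resulting isomorphism. The links $G_t\to K_t-\lambda$
of (I1), for $t=0,1$, are the evident parallel ones. Therefore
\[\pi_{1*}x=(K_0,K_1,g).\]

Give $K_t$ the connection $(1-t)\nabla_{\!K_0}+tg^*\nabla_{\!K_1}$. We now have
data for $M\times[0,1]\to B\times[0,1]\to S\times[0,1]$, which are flat data at
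both ends. The corresponding path of families over $S$ is
\[D_t=D_3^{\xi_t}\oplus D_2^\lambda\oplus(D_2^{K_t})^{\op},\]
and its link $\mu$ has class
$\langle\mu\rangle=\pi_{3*}x-\pi_{2*}(K_0,K_1,g)$. The construction of
\S\ref{thelink}, over $S\times[0,1]$, deforms this whole path into a path of
invertible families. By (I2), $\mu=\ell_1^{-1}\circ\ell_0$, where $\ell_0$ and
$\ell_1$ are the links \eqref{ell} at the ends. Both are null by proposition
\ref{main}, so that $\langle\mu\rangle=0$.
\end{proof}

\section{Multiplicative $K$-theory:}\label{mult}
In this section bundles carry connections, which are omitted from the notation,
and odd forms are taken modulo exact forms. The group $\Khat(Y)$ is generated by
pairs $(\xi,\alpha)$, where $\alpha$ is an odd complex form. Pairs add by direct
sum, and a change of connection adds its Chern--Simons form to $\alpha$. The
subgroup $MK^0(Y)$ consists of the elements on which the homomorphism
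$\hch(\xi,\alpha)=\ch(\xi)-d\alpha$ is a (locally) constant integer.

For a graded bundle $W$, put $(W,\alpha)=(W^+,\alpha)-(W^-,0)$. A link
$\mu\colon W\to W'$ has a Chern--Simons form $\cs(\mu)$, which is additive under
composition and direct sums, and satisfies
\[d\,\cs(\mu)=\ch(W')-\ch(W),\qquad(W,\alpha)=\big(W',\alpha+\cs(\mu)\big).\]
It vanishes on null links, since
$(E,F,f)\mapsto\cs(\nabla_{\!E},f^*\nabla_{\!F})$ is well defined on $\Krel$
\cite{B1}.

Let $e_j$ be the Euler form of the vertical tangent bundle of $\pi_j$, with
values in its orientation line. It is zero if the fibres have odd dimension. Let
$\int_j$ denote integration along these fibres. For a bundle $\zeta$ on the
source of $\pi_j$, and a graded bundle $W$ linked to $\Ind D_j^\zeta$, the direct
image is
\[\pi_{j!}(\zeta,\alpha)=\Big(W,\ \int_je_j\alpha-\tau_j(\zeta,W)\Big).\]
The odd form $\tau_j$ is constructed in \cite{B2}, with the following properties
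(see definition 7 and lemma 8 there).
\begin{itemize}
\item[(T1)] $d\tau_j(\zeta,W)=\int_je_j\ch(\zeta)-\ch(W)$; equivalently,
$\hch\circ\pi_{j!}=\int_je_j\hch$.
\item[(T2)] $\tau_j$ is additive under direct sums and natural under changes of
base.
\item[(T3)] $\tau_j(\zeta,W)-\tau_j(\zeta,W')=\cs(\mu)$, where
$\mu\colon W\to W'$ is the link through $\Ind D_j^\zeta$.
\item[(T4)] $\tau_j(\zeta,W)=0$ if $\zeta$ is flat and $W$ is its fibral
cohomology, with its flat connection and the link (I1).
\end{itemize}
Let $\widetilde e$ be the Chern--Simons form with
$d\widetilde e=e_3-e_1\,\pi_1^*e_2$. If the fibres of $\pi_3$ have dimension $n$,
then $\widetilde e$ has degree $n-1$, and it is zero for odd $n$. In particular
$\int_3\widetilde e=0$.

Take data as in \S\ref{oper}, with a flat connection on $\lambda$. Choose graded
bundles $W_\xi$, $W_\lambda$ and $W_K$ on $S$, linked to the indices of
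$D_3^\xi$, $D_2^\lambda$ and $D_2^K$. Then $\ell$ becomes a link
$(W_\xi\oplus W_\lambda)-W_K\to0$. Put $\tau_1=\tau_1(\xi,K-\lambda)$ and
\begin{align*}
\sigma&=\tau_3(\xi,W_\xi)+\tau_2(\lambda,W_\lambda)-\tau_2(K,W_K)-\cs(\ell),\\
\delta&=\sigma-\int_2e_2\tau_1-\int_3\widetilde e\,\ch(\xi).
\end{align*}
By (T3), these forms do not depend on $W_\xi$, $W_\lambda$, $W_K$ or on their
links. By (T1),
\[d\sigma=\int_3e_3\ch(\xi)+\int_2e_2\ch(\eta),\qquad
d\tau_1=\int_1e_1\ch(\xi)+\ch(\eta).\]
Hence $\delta$ is closed, and defines a class in $H^{\rm odd}(S,\C)$.

Let $x=(\xi,\alpha)$. The definitions give
\[\pi_{1!}x=-(\eta,0)+\Big(0,\int_1e_1\alpha-\tau_1\Big),\qquad
\pi_{3!}x+\pi_{2!}(\eta,0)=\Big(0,\int_3e_3\alpha-\sigma\Big).\]
Apply $\pi_{2!}$ to the first equality and subtract $\pi_{3!}x$. Since
$\int_3(d\widetilde e)\,\alpha=\int_3\widetilde e\,d\alpha$ modulo exact forms,
the second equality yields
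\begin{equation}\label{defect}
\pi_{2!}\pi_{1!}x-\pi_{3!}x=\Big(0,\ \delta+\int_3\widetilde e\,\hch(x)\Big).
\end{equation}

\begin{theorem*}
The maps $\pi_{2!}\circ\pi_{1!}$ and $\pi_{3!}$ agree on $MK^0(M)$.
\end{theorem*}
\begin{proof}
By (T2) and \S\ref{thelink}, $\delta$ is additive in the data and natural under
changes of the base $S$.

It vanishes for flat data. Indeed, take the fibral cohomologies as $W_\xi$,
$W_\lambda$ and $W_K$. Then $\sigma=0$ by (T4) and proposition \ref{main}. The
link $G\to K-\lambda$ is parallel, so that $\tau_1=0$ by (T3) and (T4). Finally
$\ch(\xi)$ is the rank of $\xi$, and $\int_3\widetilde e=0$. The case $\xi=0$
shows that, for any data, $\delta$ is unchanged when a flat summand on which
$\varphi$ vanishes is added to $\lambda$, and hence to $K$.

Next consider two sets of data, with flat $\lambda_0$ and $\lambda_1$, for the
same underlying bundle $\xi$. Join the metrics and the connections on $\xi$, join
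the stabilisations by \eqref{join}, and extend the connection on $K$ from the two
ends. This gives a class $\delta$ on $S\times[0,1]$. By the preceding remark, its
restrictions to the ends are the classes of the two given sets of data. These
two classes are therefore equal.

Thus $\delta$ is a homomorphism $\Ktop(M)\to H^{\rm odd}(S,\C)$, and
\eqref{defect} extends by additivity to all $x\in\Khat(M)$. This homomorphism
vanishes on trivial bundles, which are flat. It vanishes on torsion classes,
since its target is a vector space.

Now let $x\in MK^0(M)$. The image of $x$ in $\Ktop(M)$ has a Chern character equal
to its rank. As the Chern character is rationally injective, this image is the
sum of a trivial class and a torsion class, so that $\delta$ vanishes on it. The
form $\int_3\widetilde e\,\hch(x)$ vanishes too, because $\hch(x)$ has degree zero.
The right hand side of \eqref{defect} is therefore zero.
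\end{proof}
The anomaly formula on the whole of $\Khat(M)$, which is suggested without proof
at the end of \cite{B3}, would follow from \eqref{defect} and the vanishing of
$\delta$ on all of $\Ktop(M)$. That vanishing is not needed for the two theorems
and is not claimed here.

\end{document}
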